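\documentclass{amsart}
\usepackage{amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ex}{Ex}
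\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\lc}{L_{\cC}}
\newcommand{\lcm}{L_{\cC}(\M)}
\newcommand{\algtm}{\Alg_T(\M)}
\newcommand{\algtlcm}{\Alg_T(\lcm)}
\newcommand{\weak}{\textup{(4$^\circ$)}}

\begin{document}

\title{Left Bousfield Localization and Free Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batanin and White compared several ways in which a left Bousfield localization can be compatible with algebras over a monad, and deduced that the monad must preserve local equivalences. We prove the converse for colored operads in spaces, spectra and chain complexes, with no cofibrancy hypothesis on the operad, and we reduce it to a test on the maps being inverted. We show that the converse fails for general monads. We also remove the compactness, admissibility and cofibrancy hypotheses from the original comparison. One of its conditions turns out to need a naturality clause, which we prove is redundant for operads.
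\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A left Bousfield localization simplifies a homotopy theory by turning a chosen set of maps into weak equivalences. The objects being localized are often ring spectra, loop spaces or differential graded algebras, and one needs to know whether their algebraic structure survives. It need not: Postnikov sections can destroy ring spectra \cite{cgmv}, and equivariant localizations can destroy commutativity \cite{hh}.

Sufficient conditions for algebras over colored operads were found in \cite{cgmv,grso,white,wy}, and Casacuberta, Ravent\'os and Tonks \cite{crt} studied lifts of localizations to algebras over a monad. Batanin and White \cite[Theorem 5.6]{bw} brought these approaches together. Under compactness, admissibility and cofibrancy hypotheses, they state that four conditions are equivalent and force the monad to preserve local equivalences. This last property is the easiest to check, since it involves only free algebras. They left its sufficiency open, and expected it to fail in general. Our references to \cite{bw} are to the arXiv version of June 2016.

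We work with a cofibrantly generated model category $\M$, a set of maps $\cC$ whose localization $\lcm$ exists and is cofibrantly generated, and a monad $T$ on $\M$ with forgetful functor $U$. The hypothesis (S) below only asks that the small object argument can be run. It holds whenever $\algtm$ is locally presentable, and also under the hypotheses of \cite{bw}.

\begin{main}\label{main}
Suppose that $\algtm$ has a transferred semi-model structure and that \textup{(S)} holds. Consider the following conditions.
\begin{enumerate}
\item[(1)] The localization $\lc$ lifts to a left Bousfield localization of the semi-model category $\algtm$.
\item[(2)] $U$ preserves local equivalences.
\item[(3)] The transferred semi-model structure $\algtlcm$ exists.
\item[(4)] $\lc$ preserves $T$-algebras naturally.
\item[\weak] $\lc$ preserves $T$-algebras.
\item[(5)] $T$ preserves local equivalences between cofibrant objects.
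\item[(6)] $T(N\sqcup f)$ is a local equivalence for every $f\in\cC$ and every finite coproduct $N$ of domains and codomains of generating cofibrations.
\end{enumerate}
They are related as follows.
\begin{enumerate}
\item[(a)] Conditions \textup{(1)--(4)} are equivalent, and they imply \weak\ and \textup{(5)}.
\item[(b)] If $T$ is tractable and satisfies the bar condition, then each of \textup{(5)} and \textup{(6)} is equivalent to \textup{(1)--(4)}.
\item[(c)] If $T$ comes from any colored operad in a monoidal model category satisfying the gluing axiom, then all seven conditions are equivalent.
\item[(d)] For general monads, even under all the hypotheses of \cite[Theorem 5.6]{bw}, neither of \weak\ and \textup{(5)} implies the other, and together they do not imply \textup{(1)--(4)}.
\end{enumerate}
\end{main}

Tractability (Definition \ref{def:tractable}) is a smallness and cofibrancy hypothesis. The bar condition (Definition \ref{def:bar}) says that cell attachments are computed by bar constructions after applying $U$. It cannot be weakened: in the left proper combinatorial case, it holds if and only if (6) implies (2) in every category of diagrams in $\M$ (Theorem \ref{thm:sharp}). The gluing axiom (Definition \ref{def:gluing}) involves neither the operad nor the localization. It holds for spaces, simplicial presheaves, symmetric spectra, and chain complexes over any commutative ring. Thus in (c) the operad need not be $\Sigma$-cofibrant or entrywise cofibrant, and the localization need not be monoidal.

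Part (d) contains a correction. The fourth condition of \cite[Theorem 5.6]{bw} is \weak, so that theorem is false as stated. The proof of \cite[Proposition 5.4]{bw} uses naturality, and part (a) shows that naturality repairs it. Part (c) shows that no repair is needed for operads. One of our examples also contradicts the partial converse \cite[Theorem 5.12]{bw}.

Several related results are known. For ordinary categories, the analogue of (5) is equivalent to lifting \cite[Theorem 4.2]{crt}, and Raksit \cite[Proposition 4.1.9]{raksit} lifts compatible localizations to algebras over a monad on an $\infty$-category. To apply the latter to strict algebras one needs a rectification theorem. Such theorems follow when $U$ preserves sifted homotopy colimits, which was proved under cofibrancy, flatness or freeness hypotheses on the operad in \cite[\S7]{ps} and \cite{marc}. Our proofs do not use rectification. The equivalence of (2) with lifting to the homotopy category is in \cite{crt}, assuming that a localization of algebras exists, and the implication from (3) to \weak\ is due to White \cite{white}. Localizations of semi-model categories are constructed in \cite{bw2,carmona}, but these need not lift $\lc$.

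Section \ref{sec:transfer} proves (a). Section \ref{sec:free} proves (b) and the necessity of the bar condition. Section \ref{sec:operads} proves (c), and characterizes the operads whose algebras admit a transferred semi-model structure or model structure. Section \ref{sec:examples} proves (d). It also shows that the gluing axiom cannot be omitted from (c), and that ``semi-model'' cannot be improved to ``model'' in (3), even when $\algtm$ is a model category.

\section{Preliminaries}

Throughout, $\M$ is a cofibrantly generated model category, with generating cofibrations $I$ and generating trivial cofibrations $J$.

\subsection{Localization and Homotopy Colimits}

As in \cite{bw}, we take $\cC$ to be a set of cofibrations between cofibrant objects, and write $\map$ for homotopy function complexes. A fibrant object $Z$ is \emph{local} if $\map(f,Z)$ is a weak equivalence for all $f\in\cC$. A map $g$ is a \emph{local equivalence} if $\map(g,Z)$ is a weak equivalence for all local $Z$. The model category $\lcm$ has the cofibrations of $\M$, the local equivalences as weak equivalences, and the local objects as fibrant objects. A fibration of $\M$ between local objects is a fibration of $\lcm$ \cite[\S3.3]{hirschhorn}. We write $J_\cC$ for a set of generating trivial cofibrations of $\lcm$.

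Homotopy colimits may be read as colimits in the underlying $\infty$-category. They commute with each other, they preserve local equivalences, and $\map(-,Z)$ turns them into homotopy limits. We call an augmented simplicial object $X_\bullet\to X_{-1}$ \emph{exact} if it exhibits $X_{-1}$ as the homotopy colimit of $X_\bullet$. An extra degeneracy implies exactness, and a simplicial homotopy equivalence induces a weak equivalence of homotopy colimits. Extra degeneracies and simplicial homotopies are preserved by any functor applied degreewise.

\subsection{Algebras and Free Extensions}

We assume that $\algtm$ is cocomplete, and write $F$ for the left adjoint of $U$. A \emph{trivial fibration} of algebras is a map $p$ such that $Up$ is a trivial fibration. A \emph{cofibration} of algebras is a map with the left lifting property against these. Both notions are the same for $\M$ and for $\lcm$. We call $p$ a \emph{local fibration} if $Up$ is a fibration in $\lcm$.

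Given a cofibration $i\colon K\to L$ and a map $u\colon FK\to A$, the map $A\to A\sqcup_{FK}FL$ is a \emph{free extension} of $A$ along $i$. It is a cofibration. Our smallness hypothesis is:
\begin{enumerate}
\item[(S)] The domains of $F(J_\cC)$ are small with respect to relative $F(J_\cC)$-cell complexes with cofibrant domain.
\end{enumerate}

\begin{definition}\label{def:tractable}
A saturated class $\cK$ of maps in $\M$ is \emph{compact} if every object is small relative to $\cK$, and every transfinite composite of maps in $\cK$ is a homotopy colimit. The monad $T$ is \emph{tractable} if it preserves filtered colimits, the domains of $I$ are cofibrant, and some compact class contains $Ug$ for every free extension $g$ of a cofibrant algebra.
\end{definition}

Compact classes are a variant of the compact generation of Batanin and Berger \cite{bb}. A transfinite composite of local equivalences lying in a compact class is a local equivalence. If $T$ is tractable then, by adjunction, free algebras are small with respect to transfinite composites of free extensions of cofibrant algebras. So (S) holds, and every cofibrant algebra is a retract of an $F(I)$-cell complex. The same adjunction argument gives (S) under the hypotheses of \cite[Theorem 5.6]{bw}.

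\subsection{Semi-Model Structures}

A \emph{semi-model category} \cite{spitzweck,barwick} satisfies the axioms of a model category with functorial factorizations, with two exceptions. The lifting of trivial cofibrations against fibrations, and the factorization into a trivial cofibration and a fibration, are required only for maps with cofibrant domain. One also asks that the initial object be cofibrant and that fibrations and trivial fibrations be stable under pullback. A structure on algebras is \emph{transferred} if $U$ creates its weak equivalences and fibrations. Its cofibrations are then the ones defined above. We recall the usual transfer argument.

\begin{lemma}\label{lem:transfer}
Suppose that maps of algebras factor functorially into a cofibration and a trivial fibration, and that \textup{(S)} holds. If $U$ takes relative $F(J_\cC)$-cell complexes with cofibrant domain to local equivalences, then the transferred semi-model structure $\algtlcm$ exists. It is a model structure if these hypotheses hold for arbitrary domains.
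\end{lemma}

\begin{proof}
The small object argument factors a map $g$ with cofibrant domain as $pj$, with $j$ a relative $F(J_\cC)$-cell complex and $p$ a local fibration. By hypothesis $j$ is a trivial cofibration. If $g$ is a trivial cofibration, then $p$ is a trivial fibration. So $g$ is a retract of $j$, and lifts against local fibrations. The other axioms are immediate. The argument for arbitrary domains is the same.
\end{proof}

Suppose that $\algtm$ has a transferred semi-model structure. By Ken Brown's lemma, $T$ preserves weak equivalences between cofibrant objects. A cofibrant and fibrant algebra $Z$ has a simplicial resolution $Z_\bullet$, and $\map(A,Z)\simeq\Hom(A,Z_\bullet)$ for cofibrant $A$ \cite{spitzweck,barwick}. Since $UZ_\bullet$ is a simplicial resolution of $UZ$, we have
\begin{equation}\label{eq:adj}
\map(FX,Z)\simeq\map(X,UZ)\qquad\text{for cofibrant $X$.}
\end{equation}
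Hence $Z$ is local with respect to $F(\cC)$ exactly when $UZ$ is local \cite[Lemma 3.3]{bw}. We then call $Z$ a \emph{local algebra}. A \emph{local equivalence of algebras} is a map $g$ such that $\map(g,Z)$ is a weak equivalence for all local algebras $Z$. A local equivalence between local algebras is a weak equivalence.

\section{Transfer from a localized category}\label{sec:transfer}

In this section $\algtm$ has a transferred semi-model structure and (S) holds. We first spell out conditions (1), (4) and \weak.

\begin{definition}
We say that $\lc$ \emph{lifts} to a left Bousfield localization of $\algtm$ if two things hold. First, there is a semi-model structure on algebras with the same cofibrations, with the local equivalences as weak equivalences, and with the local algebras as fibrant objects. Second, $U$ takes its fibrant replacement maps $E\to RE$, for $E$ cofibrant, to local equivalences.
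\end{definition}

The second requirement amounts to a natural isomorphism $\lc U\cong UR$ in $\Ho(\M)$ compatible with the units, as in \cite[Definition 4.1]{bw}.

\begin{definition}
We say that $\lc$ \emph{preserves $T$-algebras} if every cofibrant algebra $E$ has an algebra map $r_E\colon E\to\widetilde E$ such that $\widetilde E$ is local and $Ur_E$ is a local equivalence. It does so \emph{naturally} if the $r_E$ can be chosen so that, for every map $g\colon A\to B$ of cofibrant algebras, there is some $\widetilde g\colon\widetilde A\to\widetilde B$ in $\Ho(\algtm)$ with $\widetilde g r_A=r_Bg$.
\end{definition}

The first notion is a restatement of \cite[Definition 5.1]{bw}. In the second, we do not ask that $\widetilde g$ be unique or functorial.

The next lemma treats a whole cell complex at once, and this is what makes hypotheses on the individual cells unnecessary.

\begin{lemma}\label{lem:llp}
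Let $g\colon A\to B$ be a cofibration between cofibrant algebras with the left lifting property against local fibrations. Then $g$ is a local equivalence of algebras.
\end{lemma}

\begin{proof}
Let $Z$ be a local algebra. We may assume that $Z$ is cofibrant, and choose a simplicial resolution $Z_\bullet$. Then $UZ_\bullet$ is Reedy fibrant in $\M$ and has local terms. We claim that its matching maps are fibrations in $\lcm$. If this holds below degree $n$, the $n$th matching object is fibrant in $\lcm$. The $n$th matching map is then a fibration between local objects, which proves the claim.

Since $U$ preserves limits, the matching maps of $Z_\bullet$ are local fibrations, so $g$ lifts against them. This says that $\Hom(B,Z_\bullet)\to\Hom(A,Z_\bullet)$ is a trivial fibration of simplicial sets.
\end{proof}

\begin{theorem}\label{thm:four}
Conditions \textup{(1)--(4)} are equivalent, and imply \weak\ and \textup{(5)}. When they hold, the semi-model structure in \textup{(3)} is the localization required in \textup{(1)}.
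\end{theorem}

\begin{proof}
(2)$\Rightarrow$(3). A relative $F(J_\cC)$-cell complex with cofibrant domain is a local equivalence by Lemma \ref{lem:llp}. Now apply (2) and Lemma \ref{lem:transfer}.

(3)$\Rightarrow$(1). The structure $\algtlcm$ has the required cofibrations and fibrant objects. For cofibrant $E$, let $r_E\colon E\to RE$ be its functorial fibrant replacement. Then $Ur_E$ is a local equivalence by definition, and $r_E$ is one by Lemma \ref{lem:llp}. Let $g$ be a map of cofibrant algebras. It is a local equivalence if and only if $Rg$ is a weak equivalence. This holds if and only if $URg$ is a weak equivalence, that is, if and only if $Ug$ is a local equivalence. Cofibrant replacement extends the conclusion to all $g$. So the weak equivalences are also the required ones.

(1)$\Rightarrow$(4). Take $\widetilde E=RE$ and $\widetilde g=Rg$.

(4)$\Rightarrow$(2). Let $g\colon A\to B$ be a local equivalence of algebras, which we may take to be cofibrant. Since $\widetilde A$ is local, there is $s\colon B\to\widetilde A$ in $\Ho(\algtm)$ with $sg=r_A$. Then $\widetilde gsg=r_Bg$, and since $\widetilde B$ is local we get $\widetilde gs=r_B$. In $\Ho(\lcm)$, both $Us\circ Ug$ and $U\widetilde g\circ Us$ are therefore invertible. Hence $Us$ is invertible there, and so is $Ug$.

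Clearly (4) implies \weak. By \eqref{eq:adj}, $F$ preserves local equivalences between cofibrant objects, so (2) implies (5).
\end{proof}

\section{Lifting a localization from free algebras}\label{sec:free}

To pass from free algebras to all cofibrant algebras, we resolve one cell attachment at a time. Given $i\colon K\to L$ and $u\colon FK\to A$, form the two-sided bar construction for the coproduct,
\[
B_n(A,K,L)=A\sqcup (FK)^{\sqcup n}\sqcup FL .
\]
The outer faces use $u$ and $Fi$, the inner faces fold adjacent copies of $FK$, and the degeneracies are coproduct inclusions. It is augmented over $A\sqcup_{FK}FL$.

\begin{definition}\label{def:bar}
The monad $T$ satisfies the \emph{bar condition} if
\[
UB_\bullet(A,K,L)\longrightarrow U(A\sqcup_{FK}FL)
\]
is exact in $\M$ for every cofibrant algebra $A$, every cofibration $K\to L$ between cofibrant objects, and every map $FK\to A$.
\end{definition}

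Let $\cN$ be the set of finite coproducts of domains and codomains of $I$, including the empty coproduct. Let $\cE$ be the class of maps $f$ between cofibrant objects such that $T(N\sqcup f)$ is a local equivalence for all $N\in\cN$. Condition (6) says that $\cC\subset\cE$. The following lemma does not assume a semi-model structure on algebras.

\begin{lemma}\label{lem:cells}
Suppose that $T$ is tractable and satisfies the bar condition. Let $f\colon X\to Y$ be in $\cE$, and let $A$ be a cofibrant algebra.
\begin{enumerate}
\item[(i)] The map $U(A\sqcup Ff)$ is a local equivalence.
\item[(ii)] If $f$ is a cofibration, then $U$ takes every free extension of $A$ along $f$ to a local equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Call a cofibrant algebra $A$ \emph{good} if $U(A\sqcup F(N\sqcup f))$ is a local equivalence for all $N\in\cN$. The initial algebra is good because $f\in\cE$.

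Let $A$ be good, and let $A'$ be a free extension of $A$ along a map $K\to L$ in $I$. Apply the bar condition to the cofibrant algebras $A\sqcup F(N\sqcup X)$ and $A\sqcup F(N\sqcup Y)$. It expresses $U(A'\sqcup F(N\sqcup f))$ as the homotopy colimit of the maps
\[
U\bigl(A\sqcup F(K^{\sqcup n}\sqcup L\sqcup N\sqcup f)\bigr),\qquad [n]\in\Delta^{op}.
\]
These are local equivalences because $K^{\sqcup n}\sqcup L\sqcup N\in\cN$. So $A'$ is good.

Next let $A=\colim A_\beta$ be a limit stage of an $F(I)$-cell complex, with every $A_\beta$ good. For cofibrant $W$, the algebras $A_\beta\sqcup FW$ form a transfinite sequence of free extensions of cofibrant algebras. By tractability, $U(A\sqcup FW)$ is the homotopy colimit of the $U(A_\beta\sqcup FW)$. Taking $W=N\sqcup X$ and $W=N\sqcup Y$ shows that $A$ is good. Retracts of good algebras are good, so every cofibrant algebra is good.

(ii) The map $B_\bullet(A,X,X)\to B_\bullet(A,X,Y)$ is $A\sqcup (FX)^{\sqcup n}\sqcup Ff$ in degree $n$. By (i), $U$ takes it to a degreewise local equivalence. By the bar condition, the induced map of homotopy colimits is $UA\to U(A\sqcup_{FX}FY)$.
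\end{proof}

\begin{theorem}\label{thm:converse}
Suppose that $\algtm$ has a transferred semi-model structure, and that $T$ is tractable and satisfies the bar condition. Then each of \textup{(5)} and \textup{(6)} is equivalent to \textup{(1)--(4)}.
\end{theorem}

\begin{proof}
Condition (5) implies (6), so by Theorem \ref{thm:four} it suffices to deduce (4) from (6). We use iterated codiagonals, which play the role of the horns of \cite[\S4.2]{hirschhorn}.

The class $\cE$ has the two out of three property and contains the weak equivalences between cofibrant objects. For a cofibration $f\colon X\to Y$ between cofibrant objects, factor the codiagonal as
\[
Y\sqcup_XY\xrightarrow{\ f'\ }Y'\longrightarrow Y,
\]
a cofibration followed by a trivial fibration. Suppose that $f\in\cE$. Lemma \ref{lem:cells}(ii), with $A=F(N\sqcup Y)$, shows that the inclusion $e\colon Y\to Y\sqcup_XY$ of one summand lies in $\cE$. Since $f'e$ is a weak equivalence, $f'\in\cE$. So (6) implies that $\cE$ contains the set
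\[
\Lambda=\{f,f',f'',\dots : f\in\cC\}.
\]

We claim that a fibrant object $Z$ with the extension property against $\Lambda$ is local. The map $\map(f',Z)$ is the homotopy diagonal of $\map(f,Z)$. So, for $f\in\cC$, the map $\map(f,Z)$ and all its iterated homotopy diagonals are surjective on $\pi_0$. The homotopy fibers of a diagonal are the path spaces in the homotopy fibers of the original map. By induction the homotopy fibers of $\map(f,Z)$ are nonempty and $n$-connected for all $n$, proving the claim.

Now apply the small object argument for $F(J\cup\Lambda)$ to $E\to *$, where $E$ is a cofibrant algebra. This gives a natural map $r_E\colon E\to\widetilde E$, and $\widetilde E$ is local by the claim. The map $r_E$ is a transfinite composite of free extensions of cofibrant algebras along maps in $J\cup\Lambda$. Those along $J$ are weak equivalences, and $U$ takes those along $\Lambda$ to local equivalences by Lemma \ref{lem:cells}(ii). All the underlying maps lie in a compact class, so $Ur_E$ is a local equivalence.
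\end{proof}

We now show that the bar condition is forced on us. For a small category $\cD$, give $\M^\cD$ the projective model structure and let $T$ act objectwise.

\begin{theorem}\label{thm:sharp}
Let $\M$ be left proper and combinatorial, let $T$ be tractable, and suppose that $\algtm$ has a transferred semi-model structure. The following are equivalent.
\begin{enumerate}
\item[(i)] $T$ satisfies the bar condition.
\item[(ii)] For every small $\cD$ and every set of cofibrations between cofibrant objects of $\M^\cD$, condition \textup{(6)} implies condition \textup{(2)}.
\item[(iii)] $U$ preserves homotopy colimits of simplicial objects.
\end{enumerate}
\end{theorem}

\begin{proof}
The model category $\M^\cD$ is left proper and combinatorial, so its localizations exist and are cofibrantly generated \cite{barwick}. Its cofibrations and trivial cofibrations are objectwise such, and colimits in the locally presentable category $\algtm^\cD$ are objectwise. Hence cofibrant diagrams of algebras are objectwise cofibrant, and $T$ is tractable on $\M^\cD$. Lemma \ref{lem:transfer}, with no maps inverted, gives the transferred semi-model structure on $\algtm^\cD$.

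(i)$\Rightarrow$(ii). The bar condition on $\M^\cD$ can be checked objectwise, so Theorem \ref{thm:converse} applies.

(ii)$\Rightarrow$(iii). We use the localization of simplicial objects studied by Dugger \cite{dugger}. Take $\cD=\Delta^{op}$, and write $c$ for constant diagrams. For $n\ge0$ and $X$ a domain or codomain of $I$, consider the map of free diagrams $p\colon\Delta[n]\cdot X\to\Delta[0]\cdot X$. Factor each $p$ into a cofibration and a trivial fibration, and let $\cC$ consist of these cofibrations.

We have $\map(\Delta[n]\cdot X,Z)\simeq\map(X,Z_n)$, and the functors $\map(X,-)$ jointly detect weak equivalences \cite[Proposition 3.2]{hovey}. So an objectwise fibrant diagram $Z$, of objects or of algebras, is local exactly when $cZ_0\to Z$ is a weak equivalence. In both categories $\map(A_\bullet,cZ_0)\simeq\map(\hocolim A_\bullet,Z_0)$. Thus, in both, the local equivalences are the maps inducing weak equivalences of homotopy colimits.

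For any diagram $N$, the map $N\sqcup p$ is a simplicial homotopy equivalence, and hence so is $T(N\sqcup p)$. Since $T$ preserves weak equivalences between cofibrant objects, (6) holds. By (ii), so does (2). For a cofibrant diagram of algebras $A_\bullet$, the map $A_\bullet\to c(\colim A_\bullet)$ is a local equivalence. Applying $U$ gives $\hocolim UA_\bullet\simeq U(\colim A_\bullet)$, which is (iii).

(iii)$\Rightarrow$(i). The simplicial algebra $B_\bullet(A,K,L)$ is the degreewise pushout of $A\leftarrow FK\to B_\bullet(FK,K,L)$. This is a homotopy pushout, as all terms are cofibrant and the second map is a degreewise cofibration. The augmentation $B_\bullet(FK,K,L)\to FL$ has an extra degeneracy. So the homotopy colimit of $B_\bullet(A,K,L)$ in algebras is the homotopy pushout $A\sqcup_{FK}FL$. Now apply (iii).
\end{proof}

\section{Preservation of operad algebras by localization}\label{sec:operads}

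Let $\V$ be a cofibrantly generated, closed symmetric monoidal model category, and write $\square$ for the pushout product.

\begin{definition}\label{def:gluing}
We say that $\V$ satisfies the \emph{gluing axiom} if its generating cofibrations have cofibrant domains and it has a compact class $\cK$ with the following properties.
\begin{enumerate}
\item[(G1)] Every pushout along a map in $\cK$ is a homotopy pushout.
\item[(G2)] For all cofibrations $i_1,\dots,i_r$, all $n_1,\dots,n_r\ge1$, and every object $Y$ with an action of $\Sigma=\Sigma_{n_1}\times\dots\times\Sigma_{n_r}$, where $r\geq 1$, the class $\cK$ contains
$Y\otimes_\Sigma(i_1^{\square n_1}\square\cdots\square\, i_r^{\square n_r})$.
\end{enumerate}
\end{definition}

This is essentially the half of Pavlov and Scholbach's symmetric h-monoidality \cite{ps} that does not mention trivial cofibrations.

\begin{example}
If each $i_j$ is the inclusion of a coproduct summand, then the pushout product in (G2) is the inclusion of an equivariant summand. So the map in (G2) is also a summand inclusion. This verifies (G2), with $\cK$ the monomorphisms, in the following cases.
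\begin{itemize}
\item Chain complexes over any commutative ring, with the projective model structure. Here one forgets the differential.
\item Simplicial sets, simplicial $G$-sets for finite $G$, and simplicial presheaves, pointed or not. Here one passes to the underlying sets of simplices.
\item Symmetric spectra of simplicial sets, with the stable or positive stable model structure. Here relative cell complexes are summand inclusions in each simplicial degree.
\end{itemize}
In each case the monomorphisms are the cofibrations of a model structure with the same weak equivalences and with all objects cofibrant. This gives (G1) and compactness. For compactly generated spaces, take $\cK$ to be the Hurewicz cofibrations. Then (G2) holds because powers of NDR pairs are equivariant NDR pairs \cite[Appendix]{may}.
\end{example}

For the rest of this section, $\V$ satisfies the gluing axiom, $\cO$ is any symmetric operad in $\V$ with set of colors $S$, and $T$ is its monad on $\M=\V^S$. We use $\cK$ colorwise. The localization $\lcm$ is arbitrary; in particular it may treat different colors differently.

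\begin{proposition}\label{prop:bar}
The monad $T$ is tractable and satisfies the bar condition. In fact, for every algebra $A$, cofibrant or not, $U$ takes free extensions of $A$ into $\cK$, and the augmented object of Definition \ref{def:bar} is exact.
\end{proposition}

\begin{proof}
The monad preserves filtered colimits and reflexive coequalizers. We use the standard filtration of a free extension \cite{em,wy,ps}, and recall its construction because we need its naturality. Let $\cO_A$ be the enveloping operad of $A$, which is a functor of $A$. Put
\[
E_n(A;X_1,\dots,X_n)_s=\coprod_{s_1,\dots,s_n}\cO_A(s_1,\dots,s_n;s)\otimes (X_1)_{s_1}\otimes\dots\otimes(X_n)_{s_n},
\]
so that $U(A\sqcup FX)=\coprod_nE_n(A;X,\dots,X)/\Sigma_n$. Fix a cofibration $i\colon K\to L$. Take the map from the colimit of the punctured cube $E_n(A;i,\dots,i)$ to its last vertex, and pass to $\Sigma_n$-orbits. This gives
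\[
\phi_n(A)\colon Q_n(A)\longrightarrow D_n(A)=E_n(A;L,\dots,L)/\Sigma_n .
\]
For $n\ge1$ it is, in each color, a coproduct of maps as in (G2), so it lies in $\cK$.

Given $u\colon FK\to A$, the object $U(A\sqcup_{FK}FL)$ is the coequalizer of
\[
\coprod_{p,q}E_{p+q}(A;\underbrace{K,\dots,K}_{p},\underbrace{L,\dots,L}_{q})/(\Sigma_p\times\Sigma_q)\rightrightarrows\coprod_nD_n(A).
\]
One map applies $i$ and lands in $D_{p+q}(A)$. The other uses $u$ to send the copies of $K$ to $UA$, the nullary part of $\cO_A$, and composes, landing in $D_q(A)$. Let $P_n(A,u)$ be the coequalizer of the parts of total degree at most $n$. Then $P_0(A,u)=UA$, the colimit of the $P_n(A,u)$ is $U(A\sqcup_{FK}FL)$, and the relations with $p+q=n$ give pushouts
\begin{equation}\label{eq:filtration}
\begin{CD}
Q_n(A) @>{\phi_n(A)}>> D_n(A)\\
@VVV @VVV\\
P_{n-1}(A,u) @>>> P_n(A,u).
\end{CD}
\end{equation}
So $U$ takes free extensions into $\cK$, and $T$ is tractable. The square \eqref{eq:filtration} is natural in $(A,u)$, and its top row is a functor of $A$ alone.

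Now consider $A_\bullet=B_\bullet(A,K,K)\to A$. The inclusions of the last summand $FK$, together with $u$, make this an augmented simplicial object of algebras under $FK$. Its pushout along $Fi$ is $B_\bullet(A,K,L)\to A\sqcup_{FK}FL$. If we forget the maps from $FK$, then $A_\bullet\to A$ has an extra degeneracy. Hence its images under $P_0$, $Q_n$ and $D_n$ are exact. By (G1), the squares \eqref{eq:filtration} are homotopy pushouts, so by induction its image under each $P_n$ is exact. Since $\cK$ is compact, the colimit over $n$ is a homotopy colimit, and is exact as well.
\end{proof}

Next we show that preservation of operad algebras needs no naturality. Preservation supplies left inverses, which is enough to invert codiagonals. We then pass from the codiagonal of a map to the map itself by induction on polynomial degree.

\begin{theorem}\label{thm:weak}
Suppose that $\algtm$ has a transferred semi-model structure. Then \weak\ implies \textup{(5)}.
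\end{theorem}

\begin{proof}
\emph{Step 1: left inverses.} Let $j\colon X\to Y$ be a trivial cofibration of $\lcm$ between cofibrant objects. Choose $r\colon FX\to\widetilde E$ as in \weak. Its adjoint $X\to U\widetilde E$ extends over $Y$, so $r$ factors through $Fj$. Therefore $Tj$ has a left inverse in $\Ho(\lcm)$. The same holds for any local equivalence between cofibrant objects, since it factors as such a $j$ followed by a weak equivalence between cofibrant objects.

By Ken Brown's lemma, it suffices to show that $Tf$ is a local equivalence when $f\colon K\to L$ is a trivial cofibration of $\lcm$ between cofibrant objects. Fix such an $f$. Let $e\colon L\to L\sqcup_KL$ be either inclusion, and let $\nabla$ be the codiagonal. Both are local equivalences. For cofibrant $X$, the map $T(X\sqcup\nabla)$ has a left inverse in $\Ho(\lcm)$, and $T(X\sqcup e)$ is a right inverse. Hence
\begin{equation}\label{eq:e}
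T(X\sqcup e)\ \text{ is a local equivalence.}
\end{equation}

\emph{Step 2: homogeneous factors.} Fix a local object $Z$. We must show that $\map(Tf,Z)$ is a weak equivalence. By Step 1 it is surjective on $\pi_0$, so we are done if $\map(TL,Z)$ is empty. Otherwise choose a point $z$ in it.

Let $\cD$ be the category of cofibrant objects over $L$. For $X_1,\dots,X_r\in\cD$, sorting by the number of tensor factors taken from each $X_a$ gives a natural decomposition
\[
T(X_1\sqcup\dots\sqcup X_r)=\coprod_{d\in\mathbb N^r}T_d(X_1,\dots,X_r).
\]
For $d\ne0$, the map $\emptyset\to T_d$ lies in $\cK$ by (G2). So this coproduct, and every part of it, is a homotopy coproduct. Put $H_d=\map(T_d,Z)$, regarded as a functor to the $\infty$-category of spaces. Then $\map(T(X_1\sqcup\dots\sqcup X_r),Z)\simeq\prod_dH_d$. The natural maps $T_d\to TL$ and the point $z$ give each $H_d$ a natural base point. Consequently every partial product is a natural retract of any larger one.

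For $X,Y\in\cD$, let
\[
G_k(X;Y)=\prod_{m\ge0}H_{(m,k)}(X,Y)
\]
be the factor of $\map(T(X\sqcup Y),Z)$ of degree $k$ in $Y$. Passing to retracts, Step 1 shows that $G_k(X;f)$ is surjective on $\pi_0$, and \eqref{eq:e} shows that $G_k(X;e)$ is a weak equivalence.

\emph{Step 3: induction.} We prove that $G_k(X;f)$ is a weak equivalence for all $X\in\cD$, assuming this in degrees less than $k$. Let $Y_1$ and $Y_2$ each range over the two ends of $f\colon K\to L$. Apply Proposition \ref{prop:bar} to the algebra $F(X\sqcup Y_1)$ and the cofibration $K\to Y_2$, and pass to a retract. This gives
\begin{equation}\label{eq:tot}
G_k(X;Y_1\sqcup_KY_2)\simeq\holim_{[n]\in\Delta}G_k(X;Y_1\sqcup K^{\sqcup n}\sqcup Y_2),
\end{equation}
naturally in $Y_1$ and $Y_2$.

For fixed $n$, the square obtained by varying $(Y_1,Y_2)$ on the right is the product of the squares
\[
H_{(m,a,c,b)}(X,Y_1,K^{\sqcup n},Y_2),\qquad m\ge0,\quad a+c+b=k.
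\]
If $a=k$, then $b=0$ and the square is constant in $Y_2$. If $a<k$, its edges in the $Y_1$ direction are retracts of $G_a(X\sqcup K^{\sqcup n}\sqcup Y_2;f)$, so they are weak equivalences by induction. In both cases the square is a homotopy pullback. By \eqref{eq:tot}, so is
\[
\begin{CD}
G_k(X;L\sqcup_KL) @>>> G_k(X;L)\\
@VVV @VVV\\
G_k(X;L) @>>> G_k(X;K).
\end{CD}
\]
The top map is a weak equivalence and the right map is surjective on $\pi_0$. So every homotopy fiber of the bottom map is contractible, which completes the induction.

Finally, $\map(Tf,Z)$ is the product of the maps $G_k(\emptyset;f)$.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Theorem \ref{thm:four}, and part (b) is Theorem \ref{thm:converse}. Part (c) follows from these, Proposition \ref{prop:bar} and Theorem \ref{thm:weak}. Part (d) is established by Examples \ref{ex:point} and \ref{ex:linear} below.
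\end{proof}

\begin{example}
Let $\V$ be pointed, and suppose that commutative monoids in $\V$ have a transferred semi-model structure. For cofibrant $X$, the maps $X\otimes\Sym^nf$ are retracts of $\Sym(X\sqcup f)$. So if $\lc$ preserves commutative monoids, these maps are local equivalences for all $f\in\cC$. This supplies a proof of the answer to Kitchloo's question given in \cite[Example 5.9]{bw}, which relies on the implication from \weak\ to (5). In the same way, a localization that preserves associative monoids must invert every $X\otimes f$. Thus the conditions on $\cC$ in the preservation theorems of \cite{white} are necessary in this setting.
\end{example}

For operads, the same method decides whether a transferred structure exists in the first place. The next result assumes no such structure on $\algtm$, and $\cC$ may be empty. Sufficient conditions were given in \cite{spitzweck,wy,ps}.

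\begin{theorem}\label{thm:admissible}
Suppose that the domains of $J_\cC$ are cofibrant.
\begin{enumerate}
\item[(i)] The transferred semi-model structure $\algtlcm$ exists if and only if $T$ preserves local equivalences between cofibrant objects.
\item[(ii)] The transferred model structure $\algtlcm$ exists if and only if the functor $U(A\sqcup F(-))$ preserves local equivalences between cofibrant objects for every algebra $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Ken Brown's lemma in both cases. For sufficiency, Proposition \ref{prop:bar} shows that the small object argument applies to $F(I)$ and $F(J_\cC)$, with arbitrary domains. By Lemma \ref{lem:transfer} and compactness of $\cK$, it remains to show that $U$ takes free extensions along $J_\cC$ to local equivalences. In (i) only cofibrant algebras are involved and $J_\cC\subset\cE$, so this is Lemma \ref{lem:cells}(ii). In (ii), the hypothesis gives the conclusion of Lemma \ref{lem:cells}(i) for every $A$, and the bar construction is exact for every $A$. So the proof of Lemma \ref{lem:cells}(ii) applies to every $A$.
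\end{proof}

\begin{remark}
If $\V$ is combinatorial, Proposition \ref{prop:bar} and Theorem \ref{thm:sharp} show that $U$ preserves homotopy colimits of simplicial objects for every operad whose algebras have a transferred semi-model structure. Left properness follows here from the gluing axiom.
\end{remark}

\section{Counterexamples}\label{sec:examples}

In the first two examples, $\M$ and $\lcm$ are combinatorial monoidal model categories in which all objects are cofibrant and weak equivalences are closed under filtered colimits. The monads are finitary and admissible. So all the hypotheses of \cite[Theorem 5.6]{bw} hold.

\begin{example}[Condition \weak\ does not imply (5)]\label{ex:point}
Let $\M=sSet\times sSet_*$. Put $\tau X=\emptyset$ if $X$ is empty, and $\tau X=\Delta[0]$ otherwise. Define
\[
T(X,Y)=(X,\;Y\vee(\tau X)_+),
\]
with multiplication given by folding. An algebra is a pair $(X,Y)$ together with a marked vertex of $Y$ whenever $X$ is nonempty. A free extension is the pushout in $\M$, with an isolated marked vertex added if $X$ passes from empty to nonempty. That never happens along a trivial cofibration. So $T$ is admissible with respect to the monomorphisms, and $\algtm$ is a model category.

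Let $\cC$ consist of $f\colon(\emptyset,*)\to(\Delta[0],*)$. A fibrant object is local when its first coordinate is contractible. A map is a local equivalence when its second coordinate is a weak equivalence. Every algebra $(X,Y)$ maps to the local algebra $(\Delta[0],\Ex^\infty Y)$, where we mark the given vertex if there is one and the base point otherwise. So \weak\ holds. But the second coordinate of $Tf$ is $*\to S^0$, so (5) fails.
\end{example}

\begin{example}[The converse fails]\label{ex:linear}
Let $\V$ be the category of nonnegatively graded chain complexes over a field $k$, with the projective model structure, and let $\M=\V^3$. Write $S^n$ for $k$ in degree $n$, and $D^{n+1}$ for its cone. For a chain map $f\colon X\to Y$, let $\Phi(f)$ be the complex
\[
H_0X\xrightarrow{\ H_0f\ }H_0Y\longrightarrow\coker H_0f
\]
in degrees $2,1,0$. The functor $\Phi$ preserves colimits, and the only homology of $\Phi(f)$ is $\ker H_0f$, in degree $2$.

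Consider the category of pairs $(f\colon X\to Y,\ \alpha\colon\Phi(f)\to Z)$. The functor sending a pair to $(X,Y,Z)$ creates colimits and has a left adjoint, so it is monadic. Its monad is
\[
T(X,Y,Z)=(X,\ X\oplus Y,\ \Phi(\iota)\oplus Z),
\]
where $\iota\colon X\to X\oplus Y$ is the inclusion. The complex $\Phi(\iota)$ is always acyclic. A trivial cofibration has the form $K\to K\oplus W$ with $W$ acyclic, and a free extension along it adds the acyclic summand $TW$. So $T$ is admissible with respect to the class of all maps, and $\algtm$ is a model category. Put
\[
\cC_1=\{0\to(0,S^0,0)\},\qquad \cC_2=\cC_1\cup\{0\to(S^0,0,0)\}.
\]
An object is $\cC_1$-local when $Y$ is acyclic, and $\cC_2$-local when $X$ and $Y$ are acyclic. The $\cC_1$-local equivalences are the maps that are quasi-isomorphisms on $X$ and $Z$. The $\cC_2$-local equivalences are those that are quasi-isomorphisms on $Z$. The monad preserves both classes, so (5) holds for both sets.

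We need three cofibrant algebras $E_0\to E_1\to E_2$. Let $E_0=F(S^0,0,0)$. Obtain $E_1$ by a free extension along $(0,S^0,0)\to(0,D^1,0)$, killing the generator of $Y$. Then $E_1$ has $f\colon S^0\to D^1$ and $Z=\Phi(f)=S^2$, with $\alpha$ the identity. Obtain $E_2$ by a free extension along $(0,0,S^2)\to(0,0,D^3)$, killing the generator of $Z$. The underlying objects are
\[
(S^0,S^0,D^2)\longrightarrow(S^0,D^1,S^2)\longrightarrow(S^0,D^1,D^3).
\]

\emph{For $\cC_2$, condition \weak\ fails.} A local algebra has $\Phi(f)=0$. So any map from $E_1$ to a local algebra is zero on the third coordinate $S^2$, and its underlying map is not a local equivalence.

\emph{For $\cC_1$, condition \textup{(2)} fails.} The map $E_0\to E_1$ is a local equivalence by Lemma \ref{lem:llp}, but its third coordinate is $D^2\to S^2$.

\emph{For $\cC_1$, condition \weak\ holds.} Let $E=(f,\alpha)$ be cofibrant. Factoring $\alpha$ into a monomorphism and a trivial fibration gives a trivial fibration onto $E$. This has a section, so $\alpha$ is injective. Let $B\subset\Phi(f)$ be the subcomplex in degrees at most $1$, so that $\Phi(f)/B=\Phi(X\to0)$. The inclusion $B\to\Phi(f)$ is zero on homology. Hence $Z\to Z/\alpha B$ is injective on homology. As $k$ is a field, we can choose a chain map $Z/\alpha B\to H_*Z$ such that the composite $Z\to H_*Z$ is a quasi-isomorphism. Then $E$ maps to the local algebra
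\[
\widetilde E=\bigl(X\to0,\ \ \Phi(f)/B\to Z/\alpha B\to H_*Z\bigr),
\]
and the underlying map is a local equivalence.
\end{example}

\begin{remark}
For $\cC_1$ in Example \ref{ex:linear}, $U$ does not reflect local equivalences between cofibrant algebras. Indeed, $UE_0\to UE_2$ is a local equivalence. If $E_0\to E_2$ were one, then $E_1\to E_2$ would be a local equivalence between local algebras, hence a weak equivalence, which it is not.

On the other hand, $U$ preserves cofibrant objects and (5) holds. Also $T$ is additive, and its unit gives a splitting $T=\mathrm{Id}\oplus\overline T$. So $T^{n+1}=\bigoplus_{\sigma\subset[n]}\overline T^{|\sigma|}$, and the $n$th latching map of the augmented cosimplicial object $T^{\bullet+1}$ includes the summands with $\sigma\ne[n]$. Thus $T$ is pointwise Reedy cofibrant, and this is a counterexample to \cite[Theorem 5.12]{bw}. The extra degeneracy used in that proof comes from the unit $UA\to TUA$, which need not be a map of algebras.
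\end{remark}

\begin{example}[The gluing axiom cannot be omitted]
Let $\V$ be the category of $k[t]$-modules, with tensor product $\otimes_k$, on which $t$ acts as $t\otimes1+1\otimes t$. The unit is $k=k[t]/(t)$. Put $\Gamma X=\Hom(k,X)=\ker t$. The maps inverted by $\Gamma$ are those with the right lifting property against $I=\{0\to k,\ k\to0\}$. Take these as weak equivalences, let every map be a fibration, and let $I$ generate the cofibrations. The trivial cofibrations are the isomorphisms, so this is a combinatorial model structure, and it transfers to algebras over every operad. The unit is cofibrant, and the pushout product axiom is immediate on $I$. On a cofibrant object, $t$ acts as zero.

Let $P=k[t]$. Define an operad with colors $1,2,3$ and only unary operations by
\[
\cO(s;s)=\cO(1;2)=k,\qquad \cO(1;3)=\cO(2;3)=P,
\]
with all other entries zero. The composition $\cO(2;3)\otimes\cO(1;2)\to\cO(1;3)$ is multiplication by $t$. Its monad is
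\[
T(X,Y,Z)=\bigl(X,\ X\oplus Y,\ (P\otimes X)\oplus(P\otimes Y)\oplus Z\bigr).
\]
Let $\cC=\{0\to(k,0,0),\ 0\to(0,k,0)\}$. The localization exists: in the first two coordinates, every map becomes a weak equivalence and $I$ generates the trivial cofibrations. For cofibrant $X$, the module $P\otimes X$ is free, so $\Gamma(P\otimes X)=0$. Hence (5) holds.

The cokernel of the map $(0,1,t)\colon F(0,k,0)\to F(k,0,0)$ is a cofibrant algebra $E$ with $UE=(k,0,k)$. A local algebra has $\Gamma X=0$. So it receives only the zero map from $F(k,0,0)$, and hence from $E$. Thus \weak\ fails, and with it (1)--(4).
\end{example}

Our last example combines the mechanism of \cite[Example 2.8]{bw} with the equivariant phenomenon of \cite{hh}. It shows that left properness of $\algtm$ cannot simply be dropped from \cite[Theorem 3.5]{bw}.

\begin{example}[Semi-model structures are unavoidable]
Let $G$ have order two. Let $\V$ be the cartesian category of simplicial $G$-sets, with weak equivalences and fibrations detected on the fixed points of both subgroups. Consider the three-colored operad whose algebras are triples $(P,X,Y)$ with an involution $\sigma$ of $P$ and a map $m\colon P\times X\times X\to Y$ satisfying $m(\sigma p,x,x')=m(p,x',x)$. It is an operad in sets with free symmetric group actions, and
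\[
T(P,X,Y)=\bigl(P\sqcup P,\ X,\ Y\sqcup(P\times X\times X)\bigr).
\]
Its algebras have a transferred model structure by the path object argument \cite{bm}, using $\Ex^\infty$ and $(-)^{\Delta[1]}$.

Localize at $\emptyset\to G$ in each color. The local objects are the fibrant objects with contractible underlying spaces, and the local equivalences are the weak equivalences on $G$-fixed points. The monad commutes with fixed points, so (5) holds. By Theorem \ref{main}(c), all seven conditions hold.

Now take $A=(*,\emptyset,\emptyset)$. Its free extension along $\emptyset\to G$ in the second color has underlying object $(*,G,(G\times G)/\Sigma_2)$. The unordered pair of distinct elements of $G$ is a fixed point in the third color, whereas $A$ has none. So this free extension is not a weak equivalence in $\algtlcm$, and the semi-model structure $\algtlcm$ is not a model structure.
\end{example}

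\begin{thebibliography}{99}

\bibitem{barwick} C. Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. 12 (2010), no. 2, 245--320.

\bibitem{bb} M. Batanin and C. Berger, \emph{Homotopy theory for algebras over polynomial monads}, Theory Appl. Categ. 32 (2017), 148--253.

\bibitem{bw} M. Batanin and D. White, \emph{Left Bousfield localization and Eilenberg--Moore categories}, arXiv:1606.01537, version of June 2016. Journal version: Homology Homotopy Appl. 23 (2021), no. 2, 299--323.

\bibitem{bw2} M. Batanin and D. White, \emph{Left Bousfield localization without left properness}, arXiv:2001.03764.

\bibitem{bm} C. Berger and I. Moerdijk, \emph{Resolution of coloured operads and rectification of homotopy algebras}, Contemp. Math. 431 (2007), 31--58.

\bibitem{carmona} V. Carmona, \emph{When Bousfield localizations and homotopy idempotent functors meet again}, arXiv:2203.15849.

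\bibitem{cgmv} C. Casacuberta, J. J. Guti\'errez, I. Moerdijk and R. M. Vogt, \emph{Localization of algebras over coloured operads}, Proc. Lond. Math. Soc. 101 (2010), 105--136.

\bibitem{crt} C. Casacuberta, O. Ravent\'os and A. Tonks, \emph{Comparing localizations across adjunctions}, arXiv:1404.7340.

\bibitem{dugger} D. Dugger, \emph{Replacing model categories with simplicial ones}, Trans. Amer. Math. Soc. 353 (2001), 5003--5027.

\bibitem{em} A. D. Elmendorf and M. A. Mandell, \emph{Rings, modules, and algebras in infinite loop space theory}, Adv. Math. 205 (2006), 163--228.

\bibitem{grso} J. J. Guti\'errez, O. R\"ondigs, M. Spitzweck and P. A. {\O}stv{\ae}r, \emph{On functorial (co)localization of algebras and modules over operads}, arXiv:1812.01715.

\bibitem{hh} M. A. Hill and M. J. Hopkins, \emph{Equivariant multiplicative closure}, Contemp. Math. 620 (2014), 183--199.

\bibitem{hirschhorn} P. S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

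\bibitem{hovey} M. Hovey, \emph{Spectra and symmetric spectra in general model categories}, J. Pure Appl. Algebra 165 (2001), 63--127.

\bibitem{marc} G. Marc, \emph{On sifted homotopy colimits of algebras over an $N_\infty$-operad}, arXiv:2604.00734.

\bibitem{may} J. P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem{ps} D. Pavlov and J. Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018), 559--601.

\bibitem{raksit} A. Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem{spitzweck} M. Spitzweck, \emph{Operads, algebras and modules in general model categories}, arXiv:math/0101102.

\bibitem{white} D. White, \emph{Monoidal Bousfield localizations and algebras over operads}, arXiv:1404.5197.

\bibitem{wy} D. White and D. Yau, \emph{Bousfield localization and algebras over colored operads}, arXiv:1503.06720.

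\end{thebibliography}

\end{document}
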